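\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SKP}{\textnormal{Sep-Submod-$k$-Part}}
\newcommand{\HKC}{\textnormal{Hypergraph-$k$-Cut}}
\newcommand{\MU}{\textnormal{Min-Union}}
\newcommand{\searchprob}[3]{\begin{center}\fbox{\begin{minipage}{0.94\linewidth}\small
\textsc{#1}\\[0.4ex]\textbf{Input:} #2\\[0.4ex]\textbf{Goal:} #3\end{minipage}}\end{center}}

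\title{The Approximability of Submodular $k$-Partition\\ and Hypergraph $k$-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best approximation factor known for submodular $k$-partition, and for its special case hypergraph $k$-cut, has been linear in $k$ for twenty years. We show that the only serious difficulty in these problems is to select which parts to split off from an explicit list of disjoint candidates, and we compute such lists from the Lov\'asz relaxation of submodular multiway partition. We give two applications. (1) Up to a factor $O(\log n\log k)$, hypergraph $k$-cut has the same approximability as minimum $k$-union. Hence it admits an $O(n^{1/4+\varepsilon})$-approximation, and the exponent $1/4$ is optimal under the Hypergraph Dense versus Random conjecture. (2) We determine, up to a constant factor and for every $k\le n/2$, the best approximation factor for submodular $k$-partition that is achievable with polynomially many value queries. It is $\Theta(k)$ for $k\le n^{1/2-\varepsilon}$ and $\Theta(\sqrt{n/\log n})$ for $k\ge\sqrt{n\ln n}$. Both algorithms can also separate any given set of terminals.

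\medskip
\noindent\textbf{Keywords:} Submodular functions, Submodular Partitioning, Hypergraph $k$-Cut, Principal Partition Sequence
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a set of $n$ elements and let $f\colon 2^V\to\R$ be \emph{submodular}, that is, $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq V$. In the \emph{submodular $k$-partition} problem, $f$ is non-negative and one seeks a partition $\cP$ of $V$ into $k$ non-empty parts that minimizes $f(\cP):=\sum_{P\in\cP}f(P)$. When $f$ is symmetric or monotone, constant approximation factors follow from greedy splitting~\cite{ZNI05} and from the principal partition sequence~\cite{Nar91,NRP96,CW23}. B\'erczi, Chandrasekaran, Kir\'aly, and Szabo~\cite{BCKS25} recently developed an $\{s,t\}$-separating version of this sequence. With it they obtained the factors $2$ for posimodular and $4/3$ for monotone functions under the constraint that two terminals be separated.

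For general submodular functions they record a wide gap. The best known factor is $O(k)$~\cite{ZNI05,OFN12}, which may be linear in $n$. The known lower bounds are $2-\varepsilon$ in the value oracle model~\cite{San21}, and $n^{1/(\log\log n)^c}$ for some constant $c$ under the Exponential Time Hypothesis~\cite{CL20,Man17}. The latter holds already for hypergraph $k$-cut.

In this paper we close this gap in the value oracle model, and we identify the approximability of hypergraph $k$-cut up to polylogarithmic factors. Both results come from one structural property of submodular partitions. We state the two applications first and the structural results afterwards.

\subsection{Applications}

Our algorithms solve the following problem. It contains submodular $k$-partition ($K=\emptyset$) and the problem of~\cite{BCKS25} ($K=\{s,t\}$).

\searchprob{Sep-Submod-$k$-Part}{A submodular function $f\colon 2^V\to\R_{\ge0}$ given by a value oracle, terminals $K\subseteq V$, and an integer $k$ with $\max\{2,|K|\}\le k\le n$.}{Minimize $f(\cP)$ over the partitions $\cP$ of $V$ into $k$ non-empty parts, each containing at most one terminal.}

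Function values are rational, and running times are polynomial in $n$ and in the encoding length of the values. We assume $f(\emptyset)=0$. Lowering $f(\emptyset)$ to zero preserves submodularity and does not change the value of any partition.

\subsubsection{Hypergraph $k$-Cut}

For a hypergraph $G=(V,E)$ and a partition $\cP$ of $V$, let $\delta_G(\cP)$ be the set of hyperedges that meet at least two parts.

\searchprob{Hypergraph-$k$-Cut}{A hypergraph $G=(V,E)$ on $n$ vertices, weights $w\colon E\to\mathbb{Q}_{\ge0}$, and an integer $k$.}{Minimize $w(\delta_G(\cP))$ over the partitions $\cP$ of $V$ into $k$ non-empty parts.}

The problem is solvable in polynomial time for fixed $k$~\cite{CC22}. When $k$ is part of the input, the known approximation factors are linear in $k$ or in the largest size of a hyperedge~\cite{ZNI05,OFN12}. Chekuri and Li~\cite{CL20} explained this by a reduction from densest $k$-subgraph, in which every part but one can be taken to be a single vertex. Instances of this form amount to the \emph{minimum $k$-union} problem. We call it \MU: given $N$ sets and an integer $j$, choose $j$ of the sets so that their union is as small as possible.

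Chlamt\'a\v{c}, Dinitz, and Makarychev~\cite{CDM17} gave a polynomial-time $O(N^{1/4+\varepsilon})$-approximation for \MU{} for every $\varepsilon>0$. They also showed that their Hypergraph Dense versus Random conjecture rules out an $O(N^{1/4-\varepsilon})$-approximation. A general instance of \HKC{} looks harder than \MU, because there are exponentially many possibilities for each part. We show that it is not.

\begin{thm}\label{thm:hyper}
Let $\alpha$ be a non-decreasing function.
\begin{enumerate}
\item If \MU{} has a polynomial-time $\alpha(N)$-approximation, then \HKC{} has a polynomial-time $O(\alpha(n)\log n\log k)$-approximation, even if a given set of terminals has to be separated.
\item If \HKC{} has a polynomial-time $\alpha(n)$-approximation, then \MU{} has a polynomial-time $\alpha(N+1)$-approximation.
\end{enumerate}
Consequently, for every $\varepsilon>0$, \HKC{} has a randomized polynomial-time $O(n^{1/4+\varepsilon})$-approximation. It has no polynomial-time $O(n^{1/4-\varepsilon})$-approximation under the conjecture of~\cite{CDM17}.
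\end{thm}

The new part is the first. The second is the idea of~\cite{CL20} applied to \MU.

\subsubsection{Submodular $k$-Partition in the Value Oracle Model}

For general $f$ the answer is unconditional. Define
\[
r_0:=\sqrt{n\ln n},\qquad \varphi(r):=\frac{1+\ln(r_0/r)}{\ln n}\quad(0<r\le r_0),\qquad \kappa:=\min\{k,r_0\},\qquad \rho(n,k):=\kappa\,\varphi(\kappa).
\]
Thus $\rho(n,k)=\Theta(k)$ if $k\le n^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$, and $\rho(n,k)=\sqrt{n/\ln n}$ if $k\ge r_0$.

\begin{thm}\label{thm:oracle}
\leavevmode
\begin{enumerate}
\item There is a randomized polynomial-time algorithm for \SKP{} that returns an $O(\rho(n,k))$-approximate solution with probability $1-e^{-\Omega(n)}$.
\item For every $d\ge1$ there is a $c_d>0$ such that the following holds for all large $n$ and all $2\le k\le n/2$. Every randomized algorithm that makes at most $n^d$ value queries has an instance with $K=\emptyset$ on which, with probability at least $1-1/n$, its solution has value at least $c_d\,\rho(n,k)$ times the optimum, and this optimum is positive.
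\end{enumerate}
\end{thm}

In particular, greedy splitting is optimal up to a constant factor for $k\le n^{1/2-\varepsilon}$, and the best factor in terms of $n$ alone is $\Theta(\sqrt{n/\log n})$. The lower bound adapts the functions that Svitkina and Fleischer~\cite{SF11} used for cardinality-constrained minimization. The theorem concerns growing $k$. For exact algorithms for small fixed $k$, see~\cite{LSX26} and the references there.

\subsection{Candidate Sets and the Reduction}

A \emph{subpartition} of $V$ is a family of pairwise disjoint non-empty subsets of $V$. We measure a subpartition by the increase in value caused by splitting off its members.

\begin{defn}[Cost and isolation]
The \emph{cost} of a subpartition $\cC$ is
\[
\cost_f(\cC):=\sum_{C\in\cC}f(C)+f\Bigl(V\setminus\bigcup\cC\Bigr)-f(V).
\]
A set $T\subseteq V$ \emph{isolates} $\cC$ if every member of $\cC$ contains exactly one element of $T$. The set $T$ may have any number of elements outside $\bigcup\cC$.
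\end{defn}

For a partition $\cP$ we have $\cost_f(\cP)=f(\cP)-f(V)$. We write $\OPT$ for the minimum cost of a feasible solution of \SKP. Since $f(V)\ge0$, a solution of cost at most $\gamma\cdot\OPT$ with $\gamma\ge1$ is a $\gamma$-approximation. All our guarantees are proved in this stronger form.

The structural result says that one short list of disjoint sets serves all subpartitions isolated by $T$ at once.

\begin{thm}\label{thm:candidates}
Given a submodular function $f$ with $f(\emptyset)=0$, a non-empty set $T\subseteq V$, an integer $s\ge1$, and a rational $\beta\ge0$, one can compute in polynomial time at most $n+1$ subpartitions with the following property. Let $\cQ$ be any subpartition isolated by $T$ with $|\cQ|=s$ and $\cost_f(\cQ)\le\beta$. Then one of the computed subpartitions has a subfamily $\cD$ such that
\begin{enumerate}
\item $|\cD|=\lceil s/2\rceil$,
\item every member of $\cD$ is contained in a member of $\cQ$, and
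\item $\cost_f(\cD)\le12\beta$.
\end{enumerate}
\end{thm}

It remains to select from the list. The next definition describes this selection problem.

\begin{defn}[Splitting function]\label{def:split}
Let $\cP$ be a partition of $V$, with one element of each part designated as its \emph{root}. A non-empty set is \emph{admissible} if it lies in one part of $\cP$ and contains no root. For a subpartition $\cD$ of admissible sets, let
\[
\cP[\cD]:=\cD\cup\Bigl\{P\setminus\bigcup\cD\colon P\in\cP\Bigr\}.
\]
This is a refinement of $\cP$ with $|\cP|+|\cD|$ parts. Given a subpartition $\cC$ of admissible sets, the function $h(\cD):=f(\cP[\cD])-f(\cP)$ on the subfamilies $\cD\subseteq\cC$ is a \emph{splitting function} of $f$.
\end{defn}

Splitting functions are monotone and submodular. For hypergraph cuts they are weighted coverage functions.

\begin{thm}\label{thm:reduction}
Let $\alpha\ge1$. Suppose that a subroutine, given a splitting function $h$ of $f$ and an integer $j$, returns an $\alpha$-approximate solution of $\min\{h(\cD)\colon|\cD|=j\}$. Then a deterministic polynomial-time algorithm with access to this subroutine finds a solution of \SKP{} of cost $O(\alpha\log n\log k)\cdot\OPT$.
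\end{thm}

\paragraph{Techniques and earlier ideas.}
We solve the Lov\'asz relaxation of Chekuri and Ene~\cite{CE11} for separating \emph{all} of $T$. Its value may be far larger than $\beta$. The main step, Lemma~\ref{lem:exchange}, shows that an optimal solution is nevertheless cheap inside every cheap subpartition isolated by $T$. Comparing an optimal fractional solution with a modified one in this way is familiar from persistence arguments for multiway cut~\cite{Gui11}.

The level sets of the fractional solution then divide the cost into a symmetric term for each terminal and one monotone term. The symmetric terms have disjoint minimal cheap sets, and these are the candidates. Such sets are extreme sets, which Nagamochi and Kamidoi~\cite{NK07} used for graph $k$-cut.

We find $T$ by the usual isolation by hashing~\cite{VV86}, as in~\cite{LP20}. For Theorem~\ref{thm:oracle} we also use the idea of~\cite{SF11} of waiting for a random sample that meets the optimum unusually often.

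\section{Candidate Sets}\label{sec:candidates}

This section proves Theorem~\ref{thm:candidates}. Throughout, $f$ is submodular with $f(\emptyset)=0$, and it need not be non-negative. Section~\ref{sec:exchange} proves the exchange property of the Lov\'asz relaxation, Section~\ref{sec:decomp} decomposes the cost, and Section~\ref{sec:proof-candidates} combines the two. We start with a basic fact.

\begin{lem}\label{lem:basic}
Merging two parts of a partition does not increase its value. For every subpartition $\cC$, the function $\cD\mapsto\cost_f(\cD)$ on the subfamilies of $\cC$ is non-negative, monotone, and submodular.
\end{lem}
\begin{proof}
For disjoint $X$ and $Y$ we have $f(X\cup Y)\le f(X)+f(Y)$. This gives the first statement. It also shows that adding a set to $\cD$ does not decrease the cost, and the empty family has cost zero. Finally, $\sum_{C\in\cD}f(C)$ is modular in $\cD$, and $f(V\setminus\bigcup\cD)$ is submodular in $\cD$.
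\end{proof}

\subsection{Exchange Property}\label{sec:exchange}

For $z\in\R^V_{\ge0}$, the \emph{Lov\'asz extension} of $f$ is $\hat f(z):=\int_0^\infty f(\{v\colon z(v)>\theta\})\,d\theta$. Write $\one_X$ for the indicator vector of $X$, and $\wedge,\vee$ for the coordinatewise minimum and maximum. We use the following standard properties~\cite{Lov83}:
\begin{enumerate}
\item[(L1)] $\hat f(\one_X)=f(X)$ and $\hat f(z+\one_V)=\hat f(z)+f(V)$;
\item[(L2)] $\hat f(z+z')\le\hat f(z)+\hat f(z')$;
\item[(L3)] $\hat f(z\wedge z')+\hat f(z\vee z')\le\hat f(z)+\hat f(z')$.
\end{enumerate}
For a non-empty $T\subseteq V$, consider the relaxation
\begin{equation}\label{eq:lp}
\min\Bigl\{\sum_{t\in T}\hat f(x_t)\colon\ x_t\in[0,1]^V\text{ and }x_t(t)=1\text{ for all }t\in T,\ \ \sum_{t\in T}x_t=\one_V\Bigr\}.
\end{equation}
An exact optimal solution $x$ can be computed in polynomial time by the ellipsoid method~\cite{GLS88,CE11}. Fix such a solution, and for $\theta\in[0,1)$ let
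\[
A_t^\theta:=\{v\in V\colon x_t(v)>\theta\}.
\]
Then $A_t^\theta\cap T=\{t\}$. For $\theta\ge1/2$ the sets $A^\theta_t$ are pairwise disjoint. Each element has at most one coordinate larger than $1/2$, so the family $(A_t^\theta)_{t\in T}$ takes at most $n+1$ values as $\theta$ ranges over $[1/2,1)$. These values can be listed in polynomial time.

\begin{lem}\label{lem:exchange}
Let $S\subseteq T$, and let $\cQ=\{V_t\colon t\in S\}$ be a subpartition with $V_t\cap T=\{t\}$ for all $t\in S$. Let $\cQ^\theta:=\{V_t\cap A_t^\theta\colon t\in S\}$. Then
\[
\int_0^1\cost_f(\cQ^\theta)\,d\theta\le2\cost_f(\cQ).
\]
In particular, $\cost_f(\cQ^\theta)\le4\cost_f(\cQ)$ for some $\theta\in[1/2,1)$.
\end{lem}
\begin{proof}
Put $V_t:=\emptyset$ for $t\in T\setminus S$. Let $W:=\bigcup\cQ$, $R:=V\setminus W$, and $F:=\sum_tf(V_t)$. All sums range over $t\in T$.

Consider $x'_t:=\one_{V_t}+(x_t\wedge\one_R)$. These vectors sum to $\one_V$. Moreover $x'_t(t)=1$, because $t\in V_t$ for $t\in S$ and $t\in R$ for $t\notin S$. So $x'$ is feasible for \eqref{eq:lp}. The optimality of $x$ and (L2) give
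\[
\sum_t\hat f(x_t)\le F+\sum_t\hat f(x_t\wedge\one_R).
\]
Let $y_t:=x_t\vee\one_R$. By (L3), $\hat f(y_t)-f(R)\le\hat f(x_t)-\hat f(x_t\wedge\one_R)$. Hence
\begin{equation}\label{eq:local}
\sum_t\bigl(\hat f(y_t)-f(R)\bigr)\le F.
\end{equation}

Next let $z_t:=y_t\vee\one_{V_t}$. Since $V_t\cap R=\emptyset$, we have $y_t\wedge\one_{V_t}=x_t\wedge\one_{V_t}$. Applying (L3) to $y_t$ and $\one_{V_t}$, summing over $t$, and using \eqref{eq:local}, we get
\begin{equation}\label{eq:two}
\sum_t\hat f(x_t\wedge\one_{V_t})+\sum_t\bigl(\hat f(z_t)-f(R)\bigr)\le2F.
\end{equation}
The first sum equals $\int_0^1\sum_tf(V_t\cap A_t^\theta)\,d\theta$.

To bound the second sum, define the submodular function $g(X):=f(X\cup R)-f(R)$ on the ground set $W$. The vector $z_t$ lies in $[0,1]^V$ and equals $1$ on $R$, so $\hat f(z_t)-f(R)=\hat g(z_t|_W)$. Define $u\in[0,1]^W$ by $u(v):=x_t(v)$ for $v\in V_t$. For $v\in V_\tau$ we have
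\[
\sum_tz_t(v)=1+\sum_{t\ne\tau}x_t(v)=1+(1-u(v)).
\]
Also $R\cup\{v\in W\colon u(v)\le\theta\}=V\setminus\bigcup\cQ^\theta$. Therefore (L2) and (L1), applied to $g$, give
\begin{align*}
\sum_t\hat g(z_t|_W)&\ge g(W)+\hat g(\one_W-u)\\
&=g(W)+\int_0^1g(\{v\in W\colon u(v)\le\theta\})\,d\theta\\
&=f(V)-2f(R)+\int_0^1f\Bigl(V\setminus\bigcup\cQ^\theta\Bigr)d\theta.
\end{align*}
Substituting this into \eqref{eq:two} yields
\[
\int_0^1\cost_f(\cQ^\theta)\,d\theta\le2F+2f(R)-2f(V)=2\cost_f(\cQ).
\]
The last statement follows because costs are non-negative.
\end{proof}

\subsection{Decomposition of the Cost}\label{sec:decomp}

Let $(A_t)_{t\in T}$ be pairwise disjoint subsets of $V$. Define
\begin{align*}
p_t(X)&:=f(X)+f(A_t\setminus X)-f(A_t)&&\text{for }X\subseteq A_t,\\
m(X)&:=\sum_{t\in T}\bigl(f(A_t)-f(A_t\setminus X)\bigr)-\bigl(f(V)-f(V\setminus X)\bigr)&&\text{for }X\subseteq\bigcup_{t\in T}A_t.
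\end{align*}

\begin{lem}\label{lem:decomp}
Each $p_t$ is a non-negative symmetric submodular function on $A_t$. The function $m$ is non-negative and monotone. If $S\subseteq T$ and $\emptyset\ne X_t\subseteq A_t$ for all $t\in S$, then
\begin{equation}\label{eq:decomp}
\cost_f(\{X_t\colon t\in S\})=\sum_{t\in S}p_t(X_t)+m\Bigl(\bigcup_{t\in S}X_t\Bigr).
\end{equation}
\end{lem}
\begin{proof}
The statements on $p_t$ and the identity \eqref{eq:decomp} follow directly from the definitions. For $v\in A_t\setminus X$,
\[
m(X+v)-m(X)=\bigl(f(A_t\setminus X)-f((A_t\setminus X)-v)\bigr)-\bigl(f(V\setminus X)-f((V\setminus X)-v)\bigr).
\]
This is non-negative by submodularity, since $A_t\setminus X\subseteq V\setminus X$. Finally, $m(\emptyset)=0$.
\end{proof}

For $\lambda\ge0$, call a set $X\subseteq A_t$ \emph{$\lambda$-cheap} if $X\ne\emptyset$ and $p_t(X)\le\lambda$.

\begin{lem}\label{lem:minimal}
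The inclusion-wise minimal $\lambda$-cheap subsets of $A_t$ are pairwise disjoint and can be found in polynomial time.
\end{lem}
\begin{proof}
Suppose that two distinct minimal sets $X$ and $Y$ intersect. Then $X\setminus Y$ and $Y\setminus X$ are non-empty proper subsets of $X$ and $Y$, so neither is $\lambda$-cheap. By symmetry and submodularity,
\[
2\lambda\ge p_t(X)+p_t(Y)\ge p_t(X\setminus Y)+p_t(Y\setminus X)>2\lambda,
\]
a contradiction.

Using at most $n$ submodular minimizations, we can test whether a given set contains a $\lambda$-cheap set. If it does, we delete elements as long as this remains true, and we arrive at a minimal $\lambda$-cheap set. We remove that set from $A_t$ and repeat on the remaining elements, keeping the same function $p_t$. By disjointness, this finds all minimal sets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:candidates}}\label{sec:proof-candidates}

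\begin{proof}
Solve \eqref{eq:lp} and put $\lambda:=8\beta/s$. For each of the at most $n+1$ families $(A_t^\theta)_{t\in T}$ with $\theta\in[1/2,1)$, output the collection of all minimal $\lambda$-cheap subsets of the sets $A_t^\theta$. By Lemma~\ref{lem:minimal}, each output is a subpartition and is found in polynomial time.

Let $\cQ=\{V_t\colon t\in S\}$ be as in the theorem, where $V_t\cap T=\{t\}$. Take $\theta$ from Lemma~\ref{lem:exchange}, and let $U_t:=V_t\cap A_t^\theta$. This set contains $t$. Lemma~\ref{lem:decomp}, applied with $A_t=A_t^\theta$, gives
\[
\sum_{t\in S}p_t(U_t)\le4\beta\qquad\text{and}\qquad m\Bigl(\bigcup_{t\in S}U_t\Bigr)\le4\beta.
\]
Thus fewer than $s/2$ indices have $p_t(U_t)>\lambda$. Choose $\lceil s/2\rceil$ indices with $p_t(U_t)\le\lambda$, and for each of them a minimal $\lambda$-cheap set $C_t\subseteq U_t$. These sets form a subfamily $\cD$ of the output for $\theta$, and $C_t\subseteq V_t$. By \eqref{eq:decomp} and the monotonicity of $m$,
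\[
\cost_f(\cD)\le\lambda\lceil s/2\rceil+4\beta\le12\beta.\qedhere
\]
\end{proof}

\section{Reduction to Cardinality-Constrained Minimization}\label{sec:reduction}

This section proves Theorem~\ref{thm:reduction}. The algorithm first separates the terminals and then refines its partition in rounds. For a partition $\cP$, define the submodular function
\[
f_\cP(X):=\sum_{P\in\cP}f(X\cap P).
\]
If $\cD$ is a subpartition of admissible sets, then
\begin{equation}\label{eq:residual}
f(\cP[\cD])-f(\cP)=\cost_{f_\cP}(\cD).
\end{equation}
By Lemma~\ref{lem:basic}, splitting functions are therefore monotone and submodular. The next lemma shows that earlier rounds never make the remaining task more expensive than $\OPT$.

\begin{lem}\label{lem:residual}
Let $\cP$ be a partition with designated roots, and suppose that $r:=k-|\cP|\ge1$. Then there is a subpartition $\cQ$ of $r$ admissible sets with $\cost_{f_\cP}(\cQ)\le\OPT$. Moreover, one can find in polynomial time a split of one part of $\cP$ into two that increases the value by at most $\OPT$.
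\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:refine} to $\cP$ and an optimal solution. This gives a refinement $\cP'$ of $\cP$ with $k$ parts and $f(\cP')-f(\cP)\le\OPT$. Let $\cQ$ consist of the $r$ parts of $\cP'$ that contain no root. Then $\cP'=\cP[\cQ]$, and \eqref{eq:residual} gives the first statement. By monotonicity, splitting off one member of $\cQ$ costs at most $\OPT$. A cheapest split of a part into two can be found by submodular minimization.
\end{proof}

We call the operation in the second statement a \emph{greedy split}.

\begin{lem}\label{lem:start}
One can find in polynomial time a partition $\cP_0$ with $\max\{1,|K|\}$ parts that separates the terminals and satisfies $\cost_f(\cP_0)\le2\,\OPT$.
\end{lem}
\begin{proof}
If $|K|\le1$, take $\cP_0=\{V\}$. Otherwise, use the greedy algorithm to compute a modular function $y\le f$ with $y(V)=f(V)$. The function $f-y$ is non-negative and submodular, and its value on a partition is the cost of that partition. Chekuri and Ene~\cite{CE11} give a polynomial-time $2$-approximation for minimizing a non-negative submodular function over the partitions with exactly one terminal in each part. Merging parts of an optimal solution shows that such a partition of cost at most $\OPT$ exists.
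\end{proof}

Lemma~\ref{lem:isolate} in the appendix constructs a polynomial-size family $\cT$ of subsets of $V$ with the following property: for every subpartition with $r$ members, some $T\in\cT$ isolates at least $3r/(16(1+\log_2n))$ of them. The algorithm is given as Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Approximation algorithm for \SKP.}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $\cP_0$ by Lemma~\ref{lem:start}.
\State Refine $\cP_0$ to $k$ parts by greedy splits. Let $\Gamma$ be the resulting cost. If $\Gamma=0$, return this partition.
\For{$\beta\in\{2^{-i}\Gamma\colon i=0,1,\dots,\lfloor\log_2(k+2)\rfloor\}$}
\State $\cP\gets\cP_0$.
\While{$|\cP|<k$}
\State Choose roots for $\cP$. Let $r\gets k-|\cP|$, $s\gets\lceil3r/(16(1+\log_2n))\rceil$, and $j\gets\lceil s/2\rceil$.
\For{each non-empty $T\in\cT$ and each output $\cC$ of Theorem~\ref{thm:candidates} on $(f_\cP,T,s,\beta)$}
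\State Delete the members of $\cC$ that are not admissible.
\State If $|\cC|\ge j$, call the subroutine on $j$ and the splitting function defined by $\cP$ and $\cC$.
\EndFor
\State If no call was made, abandon this value of $\beta$.
\State Otherwise set $\cP\gets\cP[\cD]$, where $\cD$ is the cheapest family returned.
\EndWhile
\EndFor
\State \Return the best $k$-partition found.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We call an iteration of the while loop a round. Each round adds $j$ parts, where $1\le j\le r$, so the algorithm runs in polynomial time. All partitions it constructs refine $\cP_0$ and hence separate the terminals.

By Lemmas~\ref{lem:residual} and~\ref{lem:start}, $\OPT\le\Gamma\le(k+2)\OPT$. If $\Gamma>0$, one of the values tried thus satisfies $\OPT\le\beta\le2\,\OPT$. Consider a round for this $\beta$.

Let $\cQ$ be the subpartition from Lemma~\ref{lem:residual}. Some $T\in\cT$ isolates a subfamily of $s$ members of $\cQ$. By Lemma~\ref{lem:basic}, this subfamily has cost at most $\beta$ with respect to $f_\cP$. Theorem~\ref{thm:candidates} shows that one of the outputs $\cC$ contains $j$ sets of cost at most $12\beta$. These sets lie in members of $\cQ$, so they are admissible and are not deleted. By \eqref{eq:residual}, the round increases $f(\cP)$ by at most $12\alpha\beta$.

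Each round multiplies $r$ by at most $1-3/(32(1+\log_2n))$, so there are $O(\log n\log k)$ rounds. The final cost is at most $2\,\OPT+O(\alpha\log n\log k)\cdot\OPT$.
\end{proof}

\section{Hypergraph $k$-Cut}\label{sec:hyper}

This section derives Theorem~\ref{thm:hyper} from Theorem~\ref{thm:reduction}. We use the standard submodular formulation of \HKC{} through an orientation, which also appears in~\cite{BCKS25}.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
For the first part, choose an arbitrary vertex of each hyperedge as its head. Let $f(X)$ be the total weight of the hyperedges whose head lies in $X$ and that are not contained in $X$. Then $f$ is submodular, $f(V)=0$, and $f(\cP)=w(\delta_G(\cP))$ for every partition $\cP$.

Consider a splitting function $h$ defined by $\cP$ and $\cC$. For $C\in\cC$, let
\[
E_C:=\{e\in E\setminus\delta_G(\cP)\colon e\cap C\ne\emptyset\text{ and }e\not\subseteq C\}.
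\]
A hyperedge that lies in one part of $\cP$ is cut by $\cP[\cD]$ if and only if it belongs to $E_C$ for some $C\in\cD$. Hence
\[
h(\cD)=w\Bigl(\bigcup_{C\in\cD}E_C\Bigr).
\]
Minimizing $h$ subject to $|\cD|=j$ is thus an instance of \MU{} with weighted elements and $|\cC|\le n$ sets.

The weights can be removed at the loss of a factor $2$, without adding sets. Instances of optimum zero are trivial. Otherwise, guess the largest weight $w^*>0$ of an element in the optimal union, and delete all sets that contain a heavier element. Replace each remaining element $e$ by $\lceil|E|\,w(e)/w^*\rceil$ copies, and regard each copy as having weight $w^*/|E|$. No union becomes lighter, and the optimal union gains at most $w^*$, which is at most its weight. This gives the subroutine of Theorem~\ref{thm:reduction} with factor $2\alpha(n)$. If the algorithm for \MU{} is randomized, we repeat each call until its failure probability is exponentially small.

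For the second part, let $S_1,\dots,S_N$ and $j$ be an instance of \MU. Take vertices $v_0,v_1,\dots,v_N$ and put $k:=j+1$. For each element $u$, create the hyperedge $\{v_0\}\cup\{v_i\colon u\in S_i\}$ of weight one. A partition cuts exactly $|\bigcup_{i\in I}S_i|$ hyperedges, where $I$ indexes the vertices outside the part of $v_0$. Every $k$-partition has $|I|\ge j$, and every $I$ of size $j$ arises from a $k$-partition. So the two optima are equal, and any $j$ indices from the set $I$ of an approximate solution form an equally good solution of \MU.

The consequences follow from the two results of~\cite{CDM17} quoted in the introduction.
\end{proof}

\section{Submodular $k$-Partition in the Value Oracle Model}\label{sec:oracle}

This section proves Theorem~\ref{thm:oracle}. We assume that $n$ is larger than a suitable constant, since smaller instances can be solved by enumeration. The function $\varphi$ is decreasing, and $r\varphi(r)$ is increasing on $(0,r_0]$. In particular, $\rho(n,k)\ge\varphi(1)\ge1/2$. For an integer $r\le\kappa$ we have
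\begin{equation}\label{eq:sum}
\sum_{i=1}^r\varphi(i)\le\int_0^r\varphi(z)\,dz=\frac{r\,(2+\ln(r_0/r))}{\ln n}\le2r\varphi(r)\le2\rho(n,k).
\end{equation}

\subsection{Algorithm}

Theorem~\ref{thm:reduction} loses logarithmic factors, so we use Lemma~\ref{lem:exchange} directly. The algorithm has two stages. The first leaves fewer than $r_0$ parts to be created. The second pays $O(\varphi(r))\cdot\OPT$ for each new part when $r$ parts are missing.

The first stage uses the principal partition sequence.

\begin{thm}[Narayanan~\cite{Nar91}; see also~\cite{BCKS25}]\label{thm:pps}
For a submodular function $f$ on $V$, one can compute in polynomial time partitions $\cP_1,\dots,\cP_\ell$ and numbers $\lambda_1\le\dots\le\lambda_{\ell-1}$ with the following properties. The partition $\cP_1$ is $\{V\}$, the partition $\cP_\ell$ consists of singletons, and each partition refines the previous one. Moreover, $\cP_i$ minimizes $f(\cP)-\lambda|\cP|$ over all partitions for every $\lambda$ between $\lambda_{i-1}$ and $\lambda_i$, where $\lambda_0=-\infty$ and $\lambda_\ell=\infty$.
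\end{thm}

\begin{lem}\label{lem:stage1}
One can find in polynomial time a refinement $\cP$ of $\cP_0$ with $0\le k-|\cP|\le\kappa$ and $\cost_f(\cP)\le(3+\rho(n,k))\,\OPT$.
\end{lem}
\begin{proof}
We may assume that $|\cP_0|<k$. Apply Theorem~\ref{thm:pps} to the restriction of $f$ to each part of $\cP_0$, and merge the sequences in the order of the numbers $\lambda_i$. This yields refinements $\cP^-$ and $\cP^+$ of $\cP_0$ and a number $\lambda$ with three properties: $\cP^+$ refines $\cP^-$, we have $|\cP^-|<k\le|\cP^+|$, and both partitions minimize $f(\cP)-\lambda|\cP|$ among the refinements of $\cP_0$. Since $f(\cP^+)\ge f(\cP^-)$, we have $\lambda\ge0$.

Let $r:=k-|\cP^-|$. By Lemma~\ref{lem:residual}, some refinement of $\cP_0$ with $k$ parts has value at most $f(\cP_0)+\OPT$. Comparing it with $\cP^-$ gives
\[
f(\cP^-)+\lambda r\le f(\cP_0)+\OPT.
\]
As $f(\cP^-)\ge f(\cP_0)$, we get $\cost_f(\cP^-)\le3\,\OPT$ and $\lambda\le\OPT/r$.

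If $r<r_0$, then $r\le\kappa$ and we return $\cP^-$. Otherwise $k>r_0$, and
\[
f(\cP^+)-f(\cP^-)=\lambda(|\cP^+|-|\cP^-|)\le\frac n{r_0}\,\OPT=\rho(n,k)\,\OPT.
\]
In this case we merge parts of $\cP^+$ within parts of $\cP_0$ until $k$ parts remain, and return the result.
\end{proof}

The next lemma is one step of the second stage.

\begin{lem}\label{lem:stage2}
Let $\cP$ be a partition with $1\le r:=k-|\cP|\le r_0$. A randomized polynomial-time algorithm finds a refinement of $\cP$ with $j$ additional parts, for some $1\le j\le r$. With probability $1-e^{-\Omega(n)}$, the value increases by at most $8j\varphi(r)\,\OPT$.
\end{lem}
\begin{proof}
If $r<n^{1/4}$, then $\varphi(r)\ge1/4$ and a greedy split suffices. So assume $r\ge n^{1/4}$. Then $1/\ln n\le\varphi(r)\le1$. The integer $b:=\lfloor1/\varphi(r)\rfloor$ satisfies
\[
\frac1{2\varphi(r)}\le b\le\ln n\le\frac r2.
\]
Choose roots for $\cP$, and let $\cQ$ be the subpartition from Lemma~\ref{lem:residual}. Sample $T$ by including each non-root element independently with probability $q:=r/(4n)$. Call $T$ \emph{good} if $|T|\le r$ and $T$ isolates $b$ members of $\cQ$.

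\begin{claim}\label{cl:good}
The set $T$ is good with probability at least $n^{-5}/2$.
\end{claim}
\begin{proof}
At least $r/2$ members of $\cQ$ have at most $2n/r$ elements. Each of them contains exactly one element of $T$ with probability at least $q(1-2nq/r)=q/2$, and these events are independent. Divide these members into $b$ groups of size at least $r/(4b)$. Since $b\le\ln n$, a given group contains an isolated member with probability at least
\[
1-\exp\Bigl(-\frac{r^2}{32nb}\Bigr)\ge1-\exp\Bigl(-\frac{r^2}{32r_0^2}\Bigr)\ge\frac{r^2}{64r_0^2}.
\]
All groups do so with probability at least $\exp(-5b(1+\ln(r_0/r)))\ge n^{-5}$. On the other hand, the expected size of $T$ is at most $r/4$. The Chernoff bound gives $\Pr[|T|>r]\le(e/4)^r\le n^{-5}/2$.
\end{proof}

\begin{claim}\label{cl:ratio}
Given $T$ with $1\le|T|\le r$, one can find in polynomial time a subpartition $\cD$ of admissible sets with $1\le|\cD|\le r$. If $T$ is good, then $\cost_{f_\cP}(\cD)\le4|\cD|\,\OPT/b$.
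\end{claim}
\begin{proof}
Solve \eqref{eq:lp} for $f_\cP$ and $T$, and try all families $(A_t^\theta)_{t\in T}$ with $\theta\in[1/2,1)$. Let $B_t$ consist of the non-root elements of $A_t^\theta$ that lie in the same part of $\cP$ as $t$. Then $B_t\cap T=\{t\}$. For $U\subseteq\bigcup_tB_t$, let $\cD(U)$ consist of the non-empty sets $U\cap B_t$. These sets are admissible, and $|U\cap T|\le|\cD(U)|\le|T|$. The function
\[
H(U):=\cost_{f_\cP}(\cD(U))=\sum_{t\in T}f_\cP(U\cap B_t)+f_\cP(V\setminus U)-f_\cP(V)
\]
is non-negative and submodular. So the ratio $H(U)/|U\cap T|$ can be minimized over the sets $U$ that meet $T$ by the Newton--Dinkelbach method, with one submodular minimization per iteration. Return $\cD(U)$ for the best $\theta$ and $U$.

Suppose that $T$ isolates a subfamily $\{V_t\colon t\in S\}\subseteq\cQ$ with $|S|=b$. Its cost is at most $\OPT$. Take $\theta$ from Lemma~\ref{lem:exchange}, and let $U:=\bigcup_{t\in S}(V_t\cap A_t^\theta)$. The sets $V_t$ are admissible, so $V_t\cap A_t^\theta\subseteq B_t$. Hence $H(U)\le4\,\OPT$ and $|U\cap T|=b$. The minimum ratio is therefore at most $4\,\OPT/b$, which proves the claim.
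\end{proof}

Draw $n^6$ independent samples, and apply Claim~\ref{cl:ratio} to those with $1\le|T|\le r$. Among the resulting refinements and a greedy split, return the one with the least increase in value per new part. By Claim~\ref{cl:good}, some sample is good with probability at least $1-e^{-n/2}$. The increase per new part is then at most $4\,\OPT/b\le8\varphi(r)\,\OPT$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:oracle}]
Start with the partition from Lemma~\ref{lem:stage1}, and apply Lemma~\ref{lem:stage2} until there are $k$ parts. All of the at most $n$ steps succeed with probability $1-e^{-\Omega(n)}$. Since $\varphi$ is decreasing, a step that reduces the number of missing parts from $r$ to $r-j$ costs at most $8\,\OPT\sum_{i=r-j+1}^r\varphi(i)$. By \eqref{eq:sum}, the final cost is at most $(3+17\rho(n,k))\,\OPT=O(\rho(n,k))\cdot\OPT$.
\end{proof}

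\subsection{Lower Bound}

We embed the hard functions of Svitkina and Fleischer~\cite{SF11} into a partitioning instance, with parameters chosen according to $k$.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:oracle}]
Let $C:=d+30$, $a:=\lfloor\kappa\rfloor-1$, and $b:=\lceil C/\varphi(\kappa)\rceil$. Then $a\ge\kappa/3$. Since $\varphi(\kappa)\le1$ for large $n$, we also have $b\le2C/\varphi(\kappa)$. Let $V$ be the disjoint union of $\{v_0\}$, a set $Y$ of size $n-k+a\ge n/2$, and a set $Z$ of size $k-1-a$. For a monotone submodular function $g$ on $Y$ with $g(\emptyset)=0$, define
\[
f_g(X):=\begin{cases}g(Y\setminus X)&\text{if }v_0\in X,\\0&\text{otherwise.}\end{cases}
\]
This function is submodular. Indeed, the inequality for two sets follows from the submodularity of $g$ if both contain $v_0$, follows from the monotonicity of $g$ if exactly one does, and is trivial if neither does.

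The value of a partition is $g(S)$, where $S$ is the set of elements of $Y$ outside the part of $v_0$. In a $k$-partition, at most $|Z|$ of the other $k-1$ parts avoid $Y$, so $|S|\ge a$. Conversely, every $a$-element subset $S\subseteq Y$ arises from the $k$-partition in which the elements of $S\cup Z$ are singletons.

Let $R$ be a uniformly random $a$-element subset of $Y$, and consider the matroid rank functions
\[
g_0(S):=\min\{a,|S|\},\qquad g_R(S):=\min\bigl\{a,\ |S\setminus R|+\min\{b,|S\cap R|\}\bigr\}.
\]
They differ on $S$ only if $|S|<2a$ and $|S\cap R|>b$. Put $\xi:=r_0/\kappa\ge1$. Then $a^2/|Y|\le2\ln n/\xi^2$ and $b\ge C\ln n/(1+\ln\xi)$. Using $1+\ln\xi\le\xi$ and $C\ge4e^2$, we get for every fixed $S$ that
\[
\Pr[g_R(S)\ne g_0(S)]\le\Bigl(\frac{2ea^2}{b|Y|}\Bigr)^b\le\Bigl(\frac{4e(1+\ln\xi)}{C\xi^2}\Bigr)^b\le(e\xi)^{-b}\le n^{-C}.
\]

Fix the random bits of the algorithm and run it on $f_{g_0}$. Its queries and its output determine at most $n^d+1$ subsets of $Y$. With probability at least $1-(n^d+1)n^{-C}\ge1-1/n$, the functions $g_R$ and $g_0$ agree on all of them. In that case the algorithm behaves identically on $f_{g_R}$ and returns a partition of value $a$. The optimum for $f_{g_R}$ is positive and at most $g_R(R)\le b$. The ratio is thus at least $a/b\ge\rho(n,k)/(6C)$. Averaging gives a fixed $R$ for which this happens with probability at least $1-1/n$ over the random bits.
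\end{proof}

\begin{rem}
The lower bound also holds for the $\{s,t\}$-separating problem of~\cite{BCKS25}. Take $s=v_0$, add a new element $t$ on which the function does not depend, and increase $k$ by one.
\end{rem}

\section{Conclusion}

We reduced submodular $k$-partition to choosing from an explicit list of disjoint sets. This determines its approximability in the value oracle model up to a constant factor. It also shows that \HKC{} and \MU{} are equivalent up to a factor $O(\log n\log k)$. The optimality of the exponent $1/4$ is conditional, as it is for \MU.

Two questions remain. Can the loss in Theorem~\ref{thm:reduction} be made constant? And what is the approximability of the matroid-constrained problem of~\cite{BCKS25b} for general submodular functions? Our argument does not cover that problem, because shrinking a part to a candidate may discard the element that represents the part in the matroid.

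\appendix
\section{Auxiliary Lemmas}

Both lemmas use standard arguments. The first is the uncrossing of partitions that underlies the principal partition sequence~\cite{Nar91}.

\begin{lem}\label{lem:refine}
Let $\cP$ and $\cQ$ be partitions of $V$ with $|\cP|\le|\cQ|$. Then $\cP$ has a refinement $\cP'$ with $|\cP'|=|\cQ|$ and $f(\cP')-f(\cP)\le\cost_f(\cQ)$.
\end{lem}
\begin{proof}
Let $\cP=\{P_1,\dots,P_a\}$ and $\cQ_0:=\cQ$. For $i=1,\dots,a$, let $G_1,\dots,G_{m_i}$ be the parts of $\cQ_{i-1}$ that meet $P_i$. Obtain $\cQ_i$ by replacing them with their union $G$, and put the sets $P_i\cap G_1,\dots,P_i\cap G_{m_i}$ into $\cP'$. Applying submodularity to $P_i\cup G_1\cup\dots\cup G_{l-1}$ and $G_l$ for $l=1,\dots,m_i$ gives
\[
f(P_i)+\sum_lf(G_l)\ge f(G)+\sum_lf(P_i\cap G_l).
\]
Summing over $i$, we get $f(\cP)+f(\cQ)\ge f(\cQ_a)+f(\cP')\ge f(V)+f(\cP')$.

Every part of $\cQ_a$ is a union of parts of $\cP$, so $|\cQ_a|\le a$. Hence $|\cP'|=\sum_im_i=|\cQ|-|\cQ_a|+a\ge|\cQ|$. Finally, merge parts of $\cP'$ within parts of $\cP$ until exactly $|\cQ|$ remain. This does not increase the value.
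\end{proof}

\begin{lem}\label{lem:isolate}
One can construct in polynomial time a family $\cT$ of $O(n^2\log n)$ subsets of $V$ with the following property. For every subpartition with $r$ members, some $T\in\cT$ isolates at least $3r/(16(1+\log_2n))$ of them.
\end{lem}
\begin{proof}
Identify $V$ with a subset of the field with $2^\ell$ elements, where $\ell:=\lceil\log_2n\rceil+2$. For $0\le i\le\lfloor\log_2n\rfloor$ and field elements $a,b$, put into $\cT$ the set of those $v\in V$ for which the first $i+2$ bits of $av+b$ are zero. For fixed $i$ and uniformly random $a,b$, the elements are included pairwise independently with probability $q:=2^{-i-2}$.

For some $i$, at least $r/(1+\log_2n)$ members of the subpartition have size in $[2^i,2^{i+1})$. A member of size $\sigma$ in this range has $\sigma q\in[1/4,1/2)$. It therefore contains exactly one included element with probability at least $\sigma q-\sigma(\sigma-1)q^2\ge3/16$. The lemma follows by linearity of expectation.
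\end{proof}

\end{document}
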